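\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\sign}{sign}

\title{NP-Completeness of Internal Partitions in Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every sufficiently large constant $d$, it is NP-complete to decide whether a $d$-regular graph can be split into two nonempty parts so that each vertex has at least half of its neighbors in its own part.
This problem was known to be NP-complete for unbounded degrees and tractable for degrees at most four, and its complexity for larger constant degrees had remained open.
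Our proof shows that it is hard even to distinguish Ising ferromagnets with a nonconstant gapped state from those with no nonconstant local maximum at all.
\end{abstract}

\maketitle

\section{Model and notions of stable partitions}

Let $G$ be a simple $d$-regular graph on $N$ vertices with adjacency matrix $A$. The ferromagnetic Ising Hamiltonian on $G$ and its local fields are
\[
H_G(\sigma)=\langle\sigma,A\sigma\rangle/2,\qquad L_v(\sigma)=(A\sigma)_v,\qquad \sigma\in\{\pm1\}^N .
\]
A configuration is a local maximum for single spin flips exactly when $\sigma_vL_v(\sigma)\ge0$ for all $v$. We call it a \textbf{$\gamma$-gapped state} if $\sigma_vL_v(\sigma)\ge\gamma d$ for all $v$. The two constant configurations are always gapped. A nonconstant local maximum is the same as a partition of the vertices into two nonempty parts such that every vertex has at least half of its neighbors in its own part. Such a partition is called \textbf{internal}, or also friendly or satisfactory. More generally, a \textbf{$(k_1,k_2)$-partition} has two nonempty parts which induce subgraphs of minimum degree at least $k_1$ and $k_2$ respectively.

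Every graph comes close to having an internal partition. Stiebitz \cite{Sti96} proved that a $(k_1,k_2)$-partition exists whenever the minimum degree is at least $k_1+k_2+1$, and large graphs of bounded degree have bisections in which all but $o(N)$ vertices are satisfied \cite{ACKK23}. Exact internal partitions exist with high probability in random regular graphs of even degree \cite{LL20} and in $G(N,1/2)$ \cite{MSS24}; see also \cite{DGZ23}. For $d\in\{3,4,6\}$ they exist in all but finitely many $d$-regular graphs \cite{SD02,BL16}, and the degrees $5$ and $8$ are treated in the recent preprint \cite{LZ26}. The same was conjectured for every $d$ in \cite{DeV09,BL16}, which would make existence trivial to decide in each fixed degree.

Our subject is this decision problem, introduced for general graphs by Gerber and Kobler \cite{GK00} under the name \textsc{Satisfactory Partition}. Bazgan, Tuza and Vanderpooten \cite{BTV06} showed that it is NP-complete when degrees are unbounded, and solvable in polynomial time for maximum degree at most $4$. They left open what happens for larger degree bounds (see the survey \cite{BTV10}, and \cite{GMT20} for other graph parameters). To our knowledge, hardness was not known under any constant bound on the degree, even for irregular graphs. We show that a constant degree suffices.

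\begin{theorem}\label{thm:main}
There is an absolute constant $d_*$ such that for every fixed $d\ge d_*$, it is NP-complete to decide whether a $d$-regular graph has an internal partition.
\end{theorem}

This follows from a reduction of nearly linear size which leaves room on both sides.

\begin{theorem}\label{thm:gap}
For every $\eta>0$ there are $\gamma>0$ and $d_*$ such that the following holds for each fixed $d\ge d_*$. Given a $3$-CNF formula $\Phi$ with $m$ clauses, one can construct in deterministic polynomial time a simple $d$-regular graph $G$ on $O(m^{1+\eta})$ vertices such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Phi$ is satisfiable, then $G$ has a nonconstant $\gamma$-gapped state.
\item If $\Phi$ is unsatisfiable, then $G$ has no $(k_1,k_2)$-partition with $k_1+k_2\ge d$ and $k_1,k_2\ge(\frac12-\gamma)d$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:gap} has three further consequences. First, Bang-Jensen and Bessy \cite{BB19} asked at which minimum degree the existence of a $(k_1,k_2)$-partition stops being NP-complete. When $d=k_1+k_2$ is large and $|k_1-k_2|\le\gamma d$, the problem is NP-complete on $d$-regular graphs, so the threshold is exactly Stiebitz's bound $k_1+k_2+1$. Second, under the exponential time hypothesis and by the sparsification lemma \cite{IPZ01}, the existence of an internal partition cannot be decided in time $2^{N^{1-\eta}}$ once $d\ge d_*(\eta)$. Third, consider the zero temperature dynamics which repeatedly flips some vertex that disagrees with a strict majority of its neighbors. It is coNP-complete to decide whether this dynamics reaches consensus from every initial condition. Of course part (b) also rules out the conjecture above for large $d$, but the content of the theorem is that the exceptional graphs are intractable to recognize.

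One step of our proof resembles the argument by which Sellke \cite{Sel25} proved slow mixing for the SK model: near a gapped state, the gap in the local fields dominates the interactions within any small set of spins, because these have small operator norm. We use a similar comparison to pass between a graph made of expanding blocks and a quadratic function of the block magnetizations. A block whose mean field is gapped is frozen up to a small fraction of its vertices, and a gapped state has no other local maximum nearby (Lemma~\ref{lem:transfer}).

The main work is to design the quadratic function. It always has unstable equilibria, such as zero magnetization, and each of them may hide true local maxima of $H_G$. The only blocks that we can force to be unanimous are cliques of bounded size. We therefore arrange that each unwanted equilibrium, at whatever scale it occurs, forces a tie among one or three such cliques. Only one of these ties can occur, and only when $\Phi$ is satisfiable. Two further ingredients are borrowed: large gadgets serve as macroscopic spins in \cite{Sly10}, and geometrically decreasing weights are the standard way to make a symmetric network evaluate a circuit (see e.g.\ \cite{SY91}).

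\section{Proof of Theorems~\ref{thm:main} and \ref{thm:gap}}

\subsection*{From templates to regular graphs}

A \textbf{template} is a symmetric matrix $(w_{ij})_{i,j\in I}$ of nonnegative weights on a finite set of nodes, some of which are marked as \textbf{terminals}. Nodes $i,j$ are adjacent if $w_{ij}>0$. We specify a template by its Hamiltonian, and write
\[
H(x)=\frac12\sum_{i,j}w_{ij}x_ix_j,\qquad w_i=\sum_jw_{ij}=\partial_iH(\one),\qquad \rho_{ij}=\frac{w_{ij}}{w_iw_j}.
\]
Node $i$ will become a block of about $dw_i$ vertices, and $\rho_{ij}$ will be the edge density between two blocks.

\begin{definition}\label{def:stable}
A point $x\in[-1,1]^I$ is \textbf{$\eps$-stable} if $x_i\in\{\pm1\}$ for every terminal $i$, and
\[
x_i=\sign(\partial_iH(x))\quad\text{for every $i\in I$ with }|\partial_iH(x)|>\eps w_i .
\]
A point $x\in\{\pm1\}^I$ is \textbf{$\eps$-gapped} if $x_i\,\partial_iH(x)\ge\eps w_i$ for all $i\in I$.
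\end{definition}

\begin{definition}\label{def:admissible}
Let $Q$ be a finite set of positive rationals. A template is \textbf{$Q$-admissible} if:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} Each nonzero ratio $w_{ij}/w_i$ lies in $Q$, and each $w_i$ is a positive integer multiple of an element of $Q$.
\item\label{A2} If $i$ is a terminal, then $\rho_{ii}=1$, $\rho_{ij}\in\{0,1\}$ for all $j$, and $i$ is adjacent to no other terminal.
\item\label{A3} If $i,j$ are not terminals, then $\rho_{ij}\le1$ and $0<\rho_{ii}<1$.
\end{enumerate}
\end{definition}

Put $K=1/\min Q$. By \ref{A1} each node is adjacent to at most $K$ nodes, and $w_j\le Kw_i$ for adjacent $i,j$. To turn a template into a graph we use the following expanders. Below, $J$ denotes an all-ones matrix of the appropriate shape.

\begin{proposition}[\cite{Alo21}]\label{prop:alon}
For each $\kappa\ge3$ and every sufficiently large even $\nu$, one can construct in deterministic time polynomial in $\nu$ a $\kappa$-regular graph on $\nu$ vertices whose eigenvalues, apart from the top one, have absolute value at most $2\sqrt{\kappa-1}+1$.
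\end{proposition}

\begin{lemma}\label{lem:realize}
Fix $Q$ and $\delta\in(0,1)$, and let $d$ be large depending on $(Q,\delta)$. Given a $Q$-admissible template, one can construct in time polynomial in $\sum_iw_i$ a simple graph $\widehat G$ with blocks of vertices $(V_i)_{i\in I}$, where $|V_i|=\bar dw_i$ for some $\bar d\in[d,2d]$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{G1} All degrees equal $d$, except that a proper subset of each terminal block is isolated.
\item\label{G2} The non-isolated vertices of a terminal block all have the same closed neighborhood.
\item\label{G3} The $V_i\times V_j$ block $A_{ij}$ of the adjacency matrix vanishes if $w_{ij}=0$, and always satisfies $\|A_{ij}-\rho_{ij}J\|_{\op}\le\delta d$.
\item\label{G4} If a non-isolated $v\in V_i$ has $d_j(v)$ neighbors in $V_j$, then $\sum_j|d_j(v)-dw_{ij}/w_i|\le\delta d$.
\end{enumerate}
\end{lemma}

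\begin{proof}
The adjacency matrix of a $\kappa$-regular graph is a sum of $\kappa$ permutation matrices, which can be found by bipartite matching. So for a suitable $\kappa=\kappa(\delta)$ and all even $\nu\ge\nu_0(\delta)$, Proposition~\ref{prop:alon} gives $\nu\times\nu$ permutation matrices $\Pi_1,\dots,\Pi_\kappa$ whose average $\bar\Pi$ satisfies $\|\bar\Pi-J/\nu\|_{\op}\le\delta/8$. By \ref{A1} there is an even $u\ge\nu_0$, depending only on $(Q,\delta)$, such that $u/\rho_{ij}$ is an even integer for all adjacent $i,j$. Let $\Delta$ be a large integer, depending only on $(Q,\delta)$, such that $\Delta q/u$ is an integer for all $q\in Q$.

We first give node $i$ a set of $\Delta w_i$ \emph{cells}, and define a symmetric $0/1$ matrix $\widetilde A$ indexed by cells. Its blocks for non-adjacent nodes are zero. Fix adjacent $i,j$, possibly equal, and put $\nu=u/\rho_{ij}\ge u$. Split the cells of $i$ and of $j$ into groups identified with $\mathbb Z/\nu\mathbb Z$. There are $\Delta w_{ij}/(uw_j)$ and $\Delta w_{ij}/(uw_i)$ groups respectively, and both numbers are at most $\Delta/u$. Let $C$ be a symmetric circulant $0/1$ matrix with $u$ ones in each row, whose offsets include $0$ and $\nu/2$. If $\rho_{ij}<1$ then $u\le\nu-2$, and we omit the offsets $\pm1$.

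Let $\Gamma$ be the matrix indexed by pairs of groups which is all ones if $i\ne j$, and has ones exactly above the diagonal if $i=j$. Color its ones with $\kappa$ colors, so that $\Gamma=\sum_c\Gamma_c$. A random matrix of dimensions at most $\Delta$ with independent centered entries in $[-1,1]$ has expected norm $O(\sqrt\Delta)$. Hence some coloring satisfies $\sum_c\|\Gamma_c-\Gamma/\kappa\|_{\op}=O(\kappa\sqrt\Delta)$, and we can find it in constant time. The matrix $E=\sum_c\Gamma_c\otimes\Pi_cC$ then obeys
\[
E-\Gamma\otimes\rho_{ij}J=\sum_c(\Gamma_c-\Gamma/\kappa)\otimes\Pi_cC+\Gamma\otimes(\bar\Pi-J/\nu)C ,
\]
and the right side has norm at most $O(\kappa u\sqrt\Delta)+\delta\Delta/8$. Set $\widetilde A_{ij}=\widetilde A_{ji}^\top=E$ if $i\neq j$, and $\widetilde A_{ii}=E+E^\top+\mathrm{Id}\otimes C$. For $\Delta$ large we get $\|\widetilde A_{ij}-\rho_{ij}J\|_{\op}\le\delta\Delta/3$. Each row of $\widetilde A_{ij}$ sums to $\Delta w_{ij}/w_i$, and the diagonal of $\widetilde A$ consists of ones. If $\rho_{ij}=1$ then $\widetilde A_{ij}=J$. If $i$ is not a terminal, then the omitted offsets let us split its cells into non-adjacent pairs.

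Now let $t$ be the least even integer with $t\Delta>d$, and put $\bar d=t\Delta$ and $r=\bar d-1-d\in[0,2\Delta)$. The graph with adjacency matrix $\widetilde A\otimes J_{t\times t}-\mathrm{Id}$ is $(d+r)$-regular, and each cell has become a clique on $t$ vertices. In each terminal block, delete all edges at $r$ of the vertices. By \ref{A2} the other vertices of that block now have degree $d$ and satisfy \ref{G2}. If a non-terminal node is adjacent to $e$ terminals, then its vertices now have degree $d+r-er$. When $e=0$, delete $r$ disjoint perfect matchings inside each of its cells. When $e\ge1$, add $(e-1)r$ disjoint perfect matchings between each of its non-adjacent pairs of cells. All of this is possible since $t>2K\Delta$ for large $d$, and it gives \ref{G1}. These changes alter each block of the adjacency matrix by $O_{K,\Delta}(\sqrt d)$ in norm, and affect $O_{K,\Delta}(1)$ edges at each non-isolated vertex. So \ref{G3} and \ref{G4} hold for large $d$.
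\end{proof}

Let $G$ be the $d$-regular graph obtained from $\widehat G$ by discarding the isolated vertices. The next lemma is where we use a comparison between gap and operator norm similar to that in \cite{Sel25}.

\begin{lemma}\label{lem:transfer}
Let $\eps\in(0,1)$ and $\gamma=\eps/8$, and let $\delta$ be small depending on $(Q,\eps)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the template has a nonconstant $\eps$-gapped point, then $G$ has a nonconstant $\gamma$-gapped state.
\item If the only $\eps$-stable points are $\pm\one$, then $G$ has no $(k_1,k_2)$-partition with $k_1+k_2\ge d$ and $k_1,k_2\ge(\frac12-\gamma)d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $x$ be the gapped point and set $\sigma=x_i$ on $V_i$. Then \ref{G4} gives $\sigma_vL_v(\sigma)\ge(\eps-\delta)d\geq\gamma d$.

For (b), let $\sigma$ encode such a partition. If two vertices with the same closed neighborhood had opposite spins, that neighborhood would have size at least $(k_1+1)+(k_2+1)>d+1$. So by \ref{G2} we can extend $\sigma$ to $\widehat G$ so that it is constant on each terminal block. Every vertex of $\widehat G$ satisfies $\sigma_vL_v(\sigma)\ge-2\gamma d=-\eps d/4$.

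Let $\bar x_i$ be the average of $\sigma$ on $V_i$, and put $\phi_i=\partial_iH(\bar x)/w_i$. By \ref{G3},
\[
\sum_{v\in V_i}\big(L_v(\sigma)-\bar d\phi_i\big)^2\le\Big(\delta d\sum_{j:\,w_{ij}>0}|V_j|^{1/2}\Big)^2\le K^3\delta^2d^2|V_i| .
\]
If $|\phi_i|>\eps/2$, then each $v\in V_i$ with $\sigma_v\ne\sign(\phi_i)$ contributes at least $(\eps d/4)^2$ to the left side. Such vertices therefore form at most a fraction $\zeta=16K^3\delta^2/\eps^2$ of $V_i$. Define $x_i=\sign(\phi_i)$ if $|\phi_i|>\eps/2$, and $x_i=\bar x_i$ otherwise. Then $\|x-\bar x\|_\infty\le2\zeta\le\eps/2$, so $x$ is $\eps$-stable. After a global spin flip we may assume that $x=\one$.

The set $S=\{v:\sigma_v=-1\}$ now occupies at most a fraction $\zeta$ of every block, and in particular avoids the terminal blocks. Each of its vertices has at least $d/3$ neighbors in $S$. Using \ref{G3} once more,
\[
\frac d3|S|\le\langle\one_S,A\one_S\rangle\le\sum_{i,j}\rho_{ij}|S\cap V_i|\,|S\cap V_j|+K\delta d|S|\le(2\zeta+K\delta)\,d\,|S| .
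\]
For small $\delta$ this forces $S=\emptyset$, a contradiction.
\end{proof}

\subsection*{A circuit for $\Phi$}

Fix a power of two $B\ge4$ with $8/\log_2B\le\eta$. Replacing each variable by a cycle of implications among copies, we may assume that every variable of $\Phi$ occurs at most three times and every clause has at most three literals. After adding unused variables and vacuous clauses, there are exactly $B^h$ variables and $B^h$ clauses, where $h\ge1$ and $B^h=O(Bm)$.

Our circuit has layers $0,\dots,2h+4$. Layer $0$ is a pair of \emph{rails} $(r^+,r^-)$, and the nodes of the other layers are \emph{gates}. Each gate has a multiset of inputs from the previous layer, and a \emph{free} gate also has itself as one input. An assignment of values in $[-1,1]$ to the nodes is \textbf{consistent} if each gate equals $1$ whenever its inputs sum to at least $1$, and equals $-1$ whenever they sum to at most $-1$.

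A gate with one input is a \emph{copy}. The AND of $l$ nodes has as inputs these nodes and $l-1$ copies of $r^-$, repetitions allowed. Their OR uses $r^+$ instead. Suppose the rails equal $(1,-1)$. Then in a consistent assignment, an AND equals $-1$ if some argument equals $-1$, and equals $1$ if all arguments equal $1$. The dual statement holds for an OR. The layers are as follows.

\begin{itemize}
\item In each of the layers $1,\dots,h$, every pair of rails is copied $B$ times. This creates $B^h$ \emph{slots}, and we assign one variable and one clause to each. In the next three layers each slot copies its pair of rails once per layer, and its gates use its own rails.
\item In layer $h+1$, each of the two literals of the slot's variable gets a free gate $y$ with inputs $r^+,r^-,y$.
\item In layer $h+2$, each such $y$ gets a gate $y^\downarrow$ with inputs $y,y,r^-$ and a gate $y^\uparrow$ with inputs $y,y,r^+$.
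\item In layer $h+3$, each slot gets two gates. The gate $o^+$ is the OR of $y^\downarrow$ over the literals in the slot's clause, or a copy of $r^+$ if the clause is vacuous. The gate $o^-$ is the AND of the slot's two gates $y^\uparrow$.
\item In each of the layers $h+4,\dots,2h+3$, slots are merged in groups of $B$. The new $o^+$ is the AND of the old gates $o^+$, and the new $o^-$ is the OR of the old gates $o^-$, with rails taken from $B-1$ different slots. The new rails copy those of one old slot.
\item Layer $2h+4$ consists of copies $X_1,X_2,X_3$ of the last remaining $o^+,r^+,o^-$, in this order.
\end{itemize}
Counting multiplicity, a node feeds $B$ inputs of the next layer if it lies in a layer below $h$, and at most $4$ otherwise. Each gate has at most $2B-1$ inputs.

\begin{lemma}\label{lem:circuit}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item In a consistent assignment with $(r^+,r^-)=(1,1)$, all gates equal $1$.
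\item In a consistent assignment with $(r^+,r^-)=(1,-1)$, we have $X_2=1$. If moreover $X_1\ne-1$ and $X_3\ne1$, then $\Phi$ is satisfiable.
\item If $\Phi$ is satisfiable, there is an assignment of values $\pm1$ with $(r^+,r^-)=(1,-1)$ and $(X_1,X_2,X_3)=(1,1,-1)$, in which each gate times the sum of its inputs is at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows layer by layer, since the inputs of a free gate sum to at least $2-1$.

In (b), all copies of the rails equal $(1,-1)$, so $X_2=1$. Call a literal \emph{chosen} if its free gate is positive. If some non-vacuous clause has no chosen literal, then $y^\downarrow=-1$ for all of its literals. Its gate $o^+$ then equals $-1$, and so $X_1=-1$. If both literals of some variable are chosen, then $y^\uparrow=1$ for both. Its gate $o^-$ then equals $1$, and so $X_3=1$. If neither happens, then making all chosen literals true satisfies $\Phi$.

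For (c), give the free gates the truth values of their literals in a satisfying assignment, and evaluate the other gates by majority. Every gate has an odd number of inputs, and $y^\downarrow=y^\uparrow=y$, so the claim follows.
\end{proof}

Give each gate $z$ in layer $s\le 2h+3$ the weight $\omega_z=\omega_s$, where
\[
\omega_{2h+3}=1,\qquad\omega_s=32\,\omega_{s+1}\quad(h\le s\le2h+2),\qquad\omega_s=8B\,\omega_{s+1}\quad(1\le s<h).
\]
Then
\begin{equation}\label{eq:size}
B\omega_1\le2^{15}(256B)^h\le2^{15}(B^h)^{1+\eta}.
\end{equation}

\subsection*{The template}

Let $R$ be a sufficiently large absolute constant which is a power of two, and set
\[
\lambda=2/R,\qquad\theta=\lambda^2,\qquad\mu=\lambda-\theta,\qquad\tau=R^{-11},\qquad\eps=\min\{R^{-13},1/(8B)\}.
\]
From now on, the constants in $O(\cdot)$ are absolute and do not depend on $R$. Let $n\ge12$ be minimal with $R^{n-9}\ge B\omega_1$. We use the same symbol for a node and for its coordinate. The Hamiltonian has three parts:
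\[
H=H^{\rm tower}+\sum_{k=1}^nH^{\rm amp}_k+H^{\rm circ}.
\]

The \textbf{tower} has a terminal $T_0$, a node $Y_0$, and for each $1\le k\le n$ a \emph{level} consisting of two nodes $a_k,b_k$. Put $Y_{n+1}=0$, and for $1\le k\le n$ put
\[
Y_k=\frac{(1-\theta)a_k+(1+\theta)b_k}2,\qquad Z_k=\frac{a_k-b_k}2 .
\]
We define
\begin{align*}
H^{\rm tower}={}&\sum_{k=1}^nR^{k-1}\Big(\frac{Y_k^2}2-\mu Y_kZ_k+\lambda Y_{k-1}Y_k\Big)\\
&+\frac{T_0^2}{200}+\frac{9\,T_0Y_0}{100}+\frac{\lambda Y_0^2}2+\Big(\frac{81}{100}-2\lambda-3\lambda^5\Big)Y_0Y_8 .
\end{align*}

Each level $k$ has its own \textbf{amplifier}, in whose notation we suppress $k$. It consists of $\ell=\max\{2,\lfloor k/4\rfloor\}$ \emph{stages}, which are pairs of nodes $(p_j,q_j)$, together with terminals $T_i$.
\begin{itemize}
\item If $k<n$ there is one terminal $T_1$, and we set $\alpha_1=1$ and $W=1-\tau$.
\item If $k=n$ there are three terminals, and we set $(\alpha_1,\alpha_2,\alpha_3)=(\frac14,\frac14,\frac12)$ and $W=\frac{19}{20}$.
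\end{itemize}
Let $\xi_i=1-W-\alpha_i\tau$, which vanishes for $k<n$. Write
\begin{gather*}
M_j=\frac{p_j+q_j}2,\qquad D_j=\frac{p_j-q_j}2\qquad(1\le j\le\ell),\\
M_0=Y_k+\theta Y_{k-1},\qquad D_0=Y_{k-1},\qquad M_{\ell+1}=\sum_i\alpha_iT_i .
\end{gather*}
Set $c_\ell=\tau W$ and $c_*=W-(1+\lambda)c_\ell$. For $0\le j<\ell$ set $c_j=24R^{k-4-4j}$, with the exception that $c_{\ell-1}=c_*$ when $k\ge8$. In all cases,
\begin{equation}\label{eq:ratios}
c_0=3\lambda^3R^{k-1},\qquad R^4\le c_{j-1}/c_j\le R^{11}\quad(1\le j\le\ell).
\end{equation}
We define
\begin{align*}
H^{\rm amp}_k={}&\sum_{j=0}^\ell c_jM_jM_{j+1}+\sum_{j=1}^\ell c_j\Big(\frac{D_{j-1}D_j}3+\frac{\lambda(p_j^2+q_j^2)}4\Big)+\sum_i\frac{(\alpha_i\tau T_i)^2}2\\
&+1_{k\le7}\,\big(2M_1+(c_*-c_1)M_2\big)Y_8 .
\end{align*}
The last terms of $H^{\rm tower}$ and $H^{\rm amp}_k$ only serve to raise the weights of a few light nodes, so that the template is admissible.

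Finally we attach the \textbf{circuit} to amplifier $n$. Its rails $(r^+,r^-)$ in layer $0$ are the nodes $(p_1,q_1)$ of that amplifier, and its gates are new nodes. The output gates get weights $\omega_{X_i}=(1-\alpha_i\tau)\xi_i/(1+\lambda)$. With inputs counted by multiplicity,
\[
H^{\rm circ}=\sum_{\text{gates }z}\omega_z\Big(z\sum_{\substack{\text{inputs }z'\text{ of }z\\ z'\ne z}}z'+(\lambda+1_{z\text{ free}})\frac{z^2}2\Big)+\sum_{i=1}^3\alpha_i\tau\xi_i\,T_iX_i .
\]

Here is the idea. Call level $k$ \emph{saturated} if $|Y_k|=1$, that is, if $(a_k,b_k)=\pm(1,1)$. Suppose $Y_{k-1}=1$ and the higher levels exert no force on level $k$. Then level $k$ is either saturated or very close to $(1,-1)$. In the second case every stage of its amplifier must equal $(1,-1)$, because any deviation is reinforced by the lighter stages. This finally requires the tie $\sum_i\alpha_iT_i=0$.

\begin{lemma}\label{lem:admissible}
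The template is $Q$-admissible for a set $Q$ depending only on $R$ and $B$. Moreover $\sum_iw_i\le C_\eta m^{1+\eta}$ for a constant $C_\eta$.
\end{lemma}

\begin{proof}
All second derivatives of $Y_k^2/2-\mu Y_kZ_k$ in $(a_k,b_k)$ equal $1/4+O(\lambda)$. The negative coefficients in $c_jD_{j-1}D_j/3$ are outweighed by those in $c_{j-1}M_{j-1}M_j$, because $c_j\le\theta c_{j-1}$. Hence all weights are nonnegative, and all $w_{ii}$ are positive.

The list of nonzero weights at any node is a nonnegative integer power of two times one of finitely many rational lists, which depend only on $R$ and $B$. For the two rails in layer $0$, this uses that $R^{n-9}/(B\omega_1)$ is a power of two in $[1,R^3]$. This gives \ref{A1}.

Evaluating the gradient at $\one$ gives
\[
w_{T_0}=\tfrac1{10},\qquad w_{Y_0}=\tfrac9{10},\qquad w_{T_i}=\alpha_i\tau,\qquad w_{p_\ell}=w_{q_\ell}=W/2,\qquad w_{X_i}=\xi_i ,
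\]
and \ref{A2} follows by inspecting the terms that contain a terminal. Every node not listed here has $w_i\ge1$. For such a node $\rho_{ij}\le w_{ij}/w_j\le1$ for all $j$, and $\rho_{ii}<1$ because it has another neighbor. No two distinct non-terminal nodes in the list are adjacent, and each of them has $\rho_{ii}=O(\lambda)$. This gives \ref{A3}.

The total weights of successive levels, stages and circuit layers vary geometrically, so $\sum_iw_i=O(R^n)$. The last claim follows from $R^n\le R^{12}B\omega_1$ and \eqref{eq:size}.
\end{proof}

We next record the gradient of $H$ on $[-1,1]^I$. Apart from the term $-R^{k-1}\mu Y_kZ_k$, the Hamiltonian depends on level $k$ only through $Y_k$. Therefore
\begin{equation}\label{eq:level}
F^a_k:=\frac{2\,\partial_{a_k}H}{(1-\theta)R^{k-1}}=g_k-\frac{\mu Y_k}{1-\theta},\qquad
F^b_k:=\frac{2\,\partial_{b_k}H}{(1+\theta)R^{k-1}}=g_k+\frac{\mu Y_k}{1+\theta}
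\end{equation}
for a common linear function
\begin{equation}\label{eq:g}
g_k=Y_k-\mu Z_k+2Y_{k+1}+\lambda Y_{k-1}+3\lambda^3M_1+O(\lambda^4).
\end{equation}
Here $M_1$ belongs to amplifier $k$. The error comes from amplifier $k+1$, which contributes $O(\theta\lambda^3R)$, and for $k=8$ from the extra terms containing $Y_8$, which contribute $O(R^{-7})$. At $\one$ both expressions in \eqref{eq:level} are at most $4$. So at an $\eps$-stable point, $a_k=\sign(F_k^a)$ whenever $|F^a_k|>4\eps$, and likewise for $b_k$.

For stage $j$ of an amplifier, put $\beta_j=3c_{j-1}/c_j\ge\lambda^{-4}$ and
\[
U_j=\beta_jM_{j-1}+3M_{j+1}.
\]
Then
\begin{equation}\label{eq:stage}
\frac{6\,\partial_{p_j}H}{c_j}=U_j+D_{j-1}+\chi_jY_8+O(\lambda),\qquad
\frac{6\,\partial_{q_j}H}{c_j}=U_j-D_{j-1}+\chi_jY_8+O(\lambda),
\end{equation}
where $0\le\chi_j\le3R^{11}$, and $\chi_j=0$ for $k\ge8$. The errors come from $D_{j+1}$, from the square terms, and for $(k,j)=(n,1)$ from the circuit, where we use $B\omega_1\le R^{n-9}\le\lambda c_1$. At $\one$ both expressions in \eqref{eq:stage} are $O(R^{11})$. The terminals of an amplifier satisfy
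\begin{equation}\label{eq:terminal}
\partial_{T_i}H/w_{T_i}=WM_\ell+\xi_iX_i+\alpha_i\tau T_i ,
\end{equation}
where the middle term is absent for $k<n$. Lastly, the choice of the weights $\omega_s$ ensures that each gate $z$ satisfies
\begin{equation}\label{eq:gate}
\big|\partial_zH/\omega_z-(\text{sum of the inputs of }z)\big|\le\tfrac18+\lambda\le\tfrac14,\qquad w_z\le2B\omega_z .
\end{equation}
In particular, every $\eps$-stable point restricts to a consistent assignment of the circuit.

\subsection*{Gapped and stable points}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then the template has a nonconstant $\eps$-gapped point.
\end{lemma}

\begin{proof}
Set level $n$ and all stages of amplifier $n$ equal to $(1,-1)$, and set the three terminals of this amplifier equal to $(1,1,-1)$. Assign the gates as in Lemma~\ref{lem:circuit}(c), and set all remaining nodes equal to $1$. Then $Y_n=-\theta$ and $Z_n=1$, and in amplifier $n$ all $M_j$ vanish and all $D_j$ equal $1$.

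We have $g_n=-\theta-\mu+\lambda=0$, since the error in \eqref{eq:g} is absent for $k=n$. So $F^a_n\ge\lambda^3/2$ and $F_n^b\le-\lambda^3/2$. In amplifier $n$, the two expressions in \eqref{eq:stage} equal $1+O(\lambda)$ and $-1+O(\lambda)$, while \eqref{eq:terminal} equals $T_i/20$. Each gate has $z\,\partial_zH\ge3w_z/(8B)$ by \eqref{eq:gate}. At level $n-1$ both fields in \eqref{eq:level} equal $1+O(\lambda)$. Every other node is adjacent only to nodes of value $1$. In each case $x_i\partial_iH\ge\eps w_i$, by the choice of $\eps$.
\end{proof}

For the converse we fix an $\eps$-stable point, noting that its negative is also $\eps$-stable. Call level $k$ \emph{idle} if $|Y_k|\le5\eps/\lambda$, a quantity which is $O(R^{-12})$.

\begin{lemma}\label{lem:level}
Let $1\le k\le n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|Y_k|<1$, then $|g_k|\le\lambda|Y_k|+4\eps$ and $|Y_k|\le3|Y_{k+1}|+O(\lambda)$.
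\item If $Y_k<0$ and level $k$ is not idle, then $0\le1-Z_k\le2|Y_k+\theta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu/(1-\theta)\le\lambda$. So if the first bound in (a) failed, both fields in \eqref{eq:level} would have the same sign and absolute value above $4\eps$, and the level would be saturated. The second bound follows from the first and \eqref{eq:g}.

In (b) we have $F^a_k-F^b_k\ge2\mu|Y_k|>8\eps$. Hence $a_k=1$ or $b_k=-1$. The claim now follows from the identities
\begin{equation}\label{eq:corner}
Y_k+\theta=\frac{(1+\theta)(1+b_k)-(1-\theta)(1-a_k)}2,\qquad1-Z_k=\frac{(1+b_k)+(1-a_k)}2 .\qedhere
\end{equation}
\end{proof}

The following lemma is the heart of the argument.

\begin{lemma}\label{lem:amplifier}
Let $1\le k\le n$. Suppose that the levels $k+1,\dots,n$ are idle, that $|Y_k|<1$, and that $|Y_{k-1}|=1$. Then $k=n$ and $\Phi$ is satisfiable.
\end{lemma}

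\begin{proof}
We may assume that $Y_{k-1}=1$. In amplifier $k$ we then have $M_0=Y_k+\theta$ and $D_0=1$.

\smallskip\noindent\emph{Step 1: level $k$ is close to $(1,-1)$.}
Since $\lambda=\theta+\mu$, equation \eqref{eq:g} and Lemma~\ref{lem:level}(a) give
\[
g_k=M_0+\mu(1-Z_k)+3\lambda^3M_1+O(\lambda^4),\qquad|g_k|\le\lambda|M_0|+O(\lambda^3).
\]
As $Z_k\le1$, it follows that $M_0\le O(\lambda^3)$, and so $Y_k\le-\theta/2$. Lemma~\ref{lem:level}(b) now gives $0\le\mu(1-Z_k)\le2\lambda|M_0|$. The same display then yields $|M_0|=O(\lambda^3)$. Substituting into \eqref{eq:level},
\[
\lambda^{-3}F^a_k=\lambda^{-3}M_0+3M_1+1+O(\lambda),\qquad\lambda^{-3}F^b_k=\lambda^{-3}M_0+3M_1-1+O(\lambda).
\]
Because $F^a_k>F^b_k$ and the level is not saturated, we have $F^b_k\le4\eps$ and $F^a_k\ge-4\eps$. Hence
\begin{equation}\label{eq:window}
|\lambda^{-3}M_0+3M_1|\le1+O(\lambda).
\end{equation}
If $M_0>0$, then $b_k>-1$ by \eqref{eq:corner}, so $F^b_k\ge-4\eps$. If $M_0<0$, then $a_k<1$, so $F_k^a\le4\eps$. Thus
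\begin{equation}\label{eq:edge}
\lambda^{-3}M_0+3M_1=\sign(M_0)+O(\lambda)\qquad\text{if }M_0\ne0 .
\end{equation}

\smallskip\noindent\emph{Step 2: deviations are reinforced.}
If $k\le7$ then level $8$ is idle, so in all cases $\chi_jY_8=O(\lambda)$. By \eqref{eq:stage}, for $1\le j\le\ell$,
\begin{equation}\label{eq:rule}
\begin{aligned}
p_j&=\sign(U_j+D_{j-1})&&\text{if }|U_j+D_{j-1}|\ge1/4,\\
q_j&=\sign(U_j-D_{j-1})&&\text{if }|U_j-D_{j-1}|\ge1/4 .
\end{aligned}
\end{equation}
In particular $M_j=\sign(U_j)$ whenever $|U_j|\ge3/2$. We claim that for $1\le j\le\ell$,
\begin{equation}\label{eq:fire}
M_{j-1}\ge0\ \text{ and }\ M_j\ge1/8\qquad\Longrightarrow\qquad M_j=1 .
\end{equation}
Indeed, $M_j\ge1/8$ forces $M_{j+1}=1$. For $j<\ell$ this holds because $U_{j+1}\ge\beta_{j+1}/8-3$, and for $j=\ell$ it follows from \eqref{eq:terminal}. Together with $M_{j-1}\ge0$ this gives $U_j\ge3$, which proves \eqref{eq:fire}. The same holds with all signs reversed.

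\smallskip\noindent\emph{Step 3: every stage equals $(1,-1)$.}
Suppose that $M_0>0$. If $M_1\ge1/8$, then $M_1=1$ by \eqref{eq:fire}. Otherwise \eqref{eq:edge} gives $M_0\ge\lambda^3/2$, so $U_1\ge1/(2\lambda)-3$, and again $M_1=1$. This contradicts \eqref{eq:window}. The case $M_0<0$ is excluded in the same way. So $M_0=0$, and $|M_1|<1/2$ by \eqref{eq:window}.

This is the case $j=0$ of the statement
\begin{equation}\label{eq:induct}
M_j=0,\qquad D_j=1,\qquad|M_{j+1}|<1/2,
\end{equation}
which we now prove for all $j\le\ell$. Assume it for $j-1$, so that $U_j=3M_{j+1}$ and $D_{j-1}=1$. Since $|M_j|<1$ we have $|U_j|<3/2$, which is the third claim. By \eqref{eq:rule}, $p_j=1$ if $U_j\ge0$ and $q_j=-1$ if $U_j\le0$. So it remains to show that $M_j=0$.

Suppose that $M_j>0$. Then $q_j>-1$, so \eqref{eq:rule} gives $U_j>3/4$. Hence $1/4<M_{j+1}<1/2$. For $j<\ell$ this contradicts \eqref{eq:fire} at stage $j+1$. For $j=\ell$ it is impossible, because the terminals equal $\pm1$ and so $M_{\ell+1}$ is a multiple of $1/2$. The case $M_j<0$ is symmetric, and \eqref{eq:induct} follows.

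\smallskip\noindent\emph{Step 4: the tie.}
By \eqref{eq:induct} with $j=\ell$, we have $\sum_i\alpha_iT_i=0$. This is impossible with one terminal, so $k=n$ and $T_1=T_2=-T_3$. Since $M_\ell=0$, equation \eqref{eq:terminal} shows that $T_i=X_i$ whenever $|X_i|=1$. The rails equal $(p_1,q_1)=(1,-1)$, so $X_2=1$ by Lemma~\ref{lem:circuit}(b). Therefore $(T_1,T_2,T_3)=(1,1,-1)$, which implies $X_1\ne-1$ and $X_3\ne1$. Lemma~\ref{lem:circuit}(b) now shows that $\Phi$ is satisfiable.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\Phi$ is unsatisfiable, then the only $\eps$-stable points are $\pm\one$.
\end{lemma}

\begin{proof}
Suppose first that $|Y_n|<1$. We show by downward induction on $k\ge1$ that $|Y_k|<1$ and the levels $k+1,\dots,n$ are idle. Assume this for some $k\ge2$. Lemma~\ref{lem:amplifier} gives $|Y_{k-1}|<1$. Applying Lemma~\ref{lem:level}(a) at levels $k$ and $k-1$, we obtain
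\[
Y_k=O(\lambda),\qquad Y_{k-1}=O(\lambda),\qquad g_k=O(\lambda^2).
\]
So $Y_k-\mu Z_k=O(\lambda^2)$ by \eqref{eq:g}. If level $k$ were not idle, we could assume $Y_k<0$ by symmetry. Lemma~\ref{lem:level}(b) would give $Z_k=1-O(\lambda)$, and hence $Y_k-\mu Z_k\le-\lambda/2$, a contradiction. This completes the induction.

At $k=1$, Lemma~\ref{lem:amplifier} gives $|Y_0|<1$. But level $8$ is idle, so $\partial_{Y_0}H=\frac9{100}T_0+O(\lambda)$, which forces $Y_0=T_0=\pm1$. This contradiction shows that $|Y_n|=1$.

We may assume that $Y_n=1$. If $Y_{k+1}=1$, then both fields in \eqref{eq:level} are at least $1-O(\lambda)$. So all levels equal $(1,1)$. Since $Y_8=1$ we get $Y_0=1$, and then $T_0=1$. In each amplifier $M_0\ge1$, so \eqref{eq:stage} gives $M_1=\dots=M_\ell=1$ in turn. All terminals then equal $1$ by \eqref{eq:terminal}, and all gates equal $1$ by Lemma~\ref{lem:circuit}(a).
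\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:gap}]
The constants $B$ and $\eps$, and the set $Q$ of Lemma~\ref{lem:admissible}, depend only on $\eta$. Choose $\gamma$ and $\delta$ as in Lemma~\ref{lem:transfer}, and then $d_*$ as in Lemma~\ref{lem:realize}. For fixed $d\ge d_*$, applying Lemma~\ref{lem:realize} to the template of $\Phi$ produces in polynomial time a $d$-regular graph $G$ on at most $2dC_\eta m^{1+\eta}$ vertices. Part (a) of Theorem~\ref{thm:gap} follows from Lemmas~\ref{lem:complete} and \ref{lem:transfer}(a). Part (b) follows from Lemmas~\ref{lem:sound} and \ref{lem:transfer}(b).

For Theorem~\ref{thm:main}, take $\eta=1$. A nonconstant gapped state is an internal partition, and an internal partition is a $(\lceil d/2\rceil,\lceil d/2\rceil)$-partition. So $G$ has an internal partition if and only if $\Phi$ is satisfiable. The problem is clearly in NP.
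\end{proof}

\begin{remark}
The value of $d_*$ given by the proof is enormous, and we do not locate the smallest degree at which the problem becomes hard. The proof also uses the symmetry $x\mapsto-x$, so it says nothing about $(k_1,k_2)$-partitions with $k_1/k_2$ far from $1$. On the other hand, some dense local structure such as our terminals is unavoidable. For $d\ge3$, every $d$-regular graph without $4$-cycles has an internal partition \cite{MY19}, so Theorem~\ref{thm:main} cannot extend to graphs of large girth.
\end{remark}

\end{document}
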